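# CONTAINMENT OF DELTA-SETS AND BERGERON'S SCHUR INCLUSIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We attach a family of projective varieties to each delta-set, that is, to the set of cells under a line. We use them to show that containment of delta-sets forces Schur-wise containment of the corresponding parking function polynomials, even when these have different degrees. This answers Questions 3 and 4 in Bergeron's list of open questions on rectangular Catalan combinatorics. We also prove his transposition inequality, Question 5, for all hook seeds, and in particular for every rectangle with coprime sides.

**Contents.** 1. Introduction. 2. Preliminaries and Definitions. 3. Diagrams and delta-sets. 4. Proving the case of equal heights. 5. Proving the general case. 6. Further Investigations.

## 1. Introduction

Suppose that $n$ cars enter a one-way street with $n$ spaces. Each driver has a favorite space and takes the first free one from there on. A list of favorites that lets everyone park is called a parking function. For two cars, these are $(1,1)$, $(1,2)$ and $(2,1)$.

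Renumbering the cars turns one parking function into another, so the parking functions span a representation of the symmetric group $S_n$. A representation breaks into irreducible pieces, one kind for each partition $\lambda$ of $n$, and we record the pieces by a sum of Schur functions $s_\lambda$. One representation fits inside another exactly when the difference of their sums has nonnegative coefficients.

Parking functions can be drawn as labelled paths under the diagonal of a square, and the square can be replaced by a rectangle of width $m$ and height $n$. Keeping track of two statistics, area and dinv, gives a symmetric function $e_{m,n}$ of degree $n$ with parameters $q,t$. The shuffle theorems of Carlsson and Mellit [8] and Mellit [17] obtain $e_{m,n}$ from an elementary symmetric function by an algebraic construction. That construction accepts any other symmetric function as its "seed."

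A larger rectangle has more paths, so we might expect its function to contain that of a smaller one. But dinv changes with the slope of the diagonal, and changing the height changes the group. Nevertheless, Bergeron [2] found by computation that containment seems to hold in both directions, provided that different heights are compared after deleting the first column of each $\lambda$. He also found that a tall rectangle seems to contain its transpose. He posed these observations as Questions 3, 4 and 5.

Our approach resembles Vandehey's proof [19] that one simultaneous core partition contains all the others. He replaced the largest core by an arbitrary *delta-set*, and he compared delta-sets by moving their boundary a little at a time. The same shapes were later studied as triangular partitions by Bergeron and Mazin [4]. Blasiak, Haiman, Morse, Pun and Seelinger [5] proved a shuffle theorem for them, and this is the closest earlier work. Combined with Theorem 3.1 below, it would suffice for the comparisons of rectangles of equal height. It does not compare different heights or transposes. A recent paper [20] proves inequalities for the specialization $t=1/q$ at fixed height, including a conjecture of Armstrong [1].

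We borrow several ideas. Independence of the slope goes back to Loehr and Warrington [15]. Gorsky and Mazin [12] related rational Catalan numbers to the Ellingsrud–Strømme cells [10] of Hilbert schemes, and Hikita [14] realized parking functions by Springer theory. Our varieties are of the parabolic flag type studied in [7], and we pave them by the method of Goresky, Kottwitz and MacPherson [11]. Proposition 2.4 is in the spirit of Church's monotonicity [9].

In this paper, we will answer Questions 3 and 4 completely, and Question 5 for hook seeds.

In section 2, we will state these results and collect the representation theory that we need.

In section 3, we will express Bergeron's functions through delta-sets and state a first generalization.

In section 4, we will build the varieties, settle the case of equal heights, and state a second generalization.

In section 5, we will prove both generalizations and deduce the main theorems.

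In section 6, we will describe what remains of Question 5.

## 2. Preliminaries and Definitions

Symmetric functions have variables $z_1,z_2,\dots$ and coefficients in $\mathbb Q(q,t)$, and $\omega$ is the involution that transposes Schur functions. We write $F\preceq G$ if all Schur coefficients of $G-F$ lie in $\mathbb N[q,t]$. Let $F\mapsto\overline F$ be the linear map that deletes the first column of $\lambda$ in each $s_\lambda$.

For coprime $a,b\ge1$, the elliptic Hall algebra provides a ring homomorphism $f\mapsto f[-MX^{a,b}]$ from symmetric functions to operators on symmetric functions. We use the normalization of [5], and put
$$f^{(a,b)}=f[-MX^{a,b}]\cdot1 .$$
If the seed $f$ has degree $d$, then $f^{(a,b)}$ has degree $bd$. The *hook seeds* are
$$\eta_{d,r}=(-qt)^{-r}s_{(r+1,1^{d-r-1})},\qquad 0\le r<d .$$
For $(m,n)=(ad,bd)$, set
$$e_{m,n}=\eta_{d,0}^{(a,b)}=e_d^{(a,b)},\qquad \hat h_{m,n}=\eta_{d,d-1}^{(a,b)}=(-qt)^{1-d}h_d^{(a,b)} .$$
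Let $N_{m,n}=\tfrac12((m-1)(n-1)+d-1)$, the number of whole cells under the diagonal of the rectangle.

**Theorem 2.1 (Inclusion Theorem)** Let $(m,n)=(ad,bd)$ with $a,b$ coprime. Assume $m\ge2$ wherever $m-1$ occurs, and $n\ge2$ wherever $n-1$ occurs. Then:

(i) $q\,\eta_{d,r+1}^{(a,b)}\preceq\eta_{d,r}^{(a,b)}$ for $0\le r\le d-2$;

(ii) $q^{N_{m,n}-N_{m-1,n}}\,e_{m-1,n}\ \preceq\ q^{d-1}\hat h_{m,n}\ \preceq\ e_{m,n}$;

(iii) $q^{N_{m,n}-N_{m,n-1}}\,\overline{e_{m,n-1}}\ \preceq\ q^{d-1}\overline{\hat h_{m,n}}\ \preceq\ \overline{e_{m,n}}$.

These are inequalities (3.1) and (3.3)–(3.6) of [2], with (3.4) normalized as in the examples there. Bergeron already observed that (i) follows from the compositional shuffle conjecture, which is now a theorem.

**Theorem 2.2 (Transposition Theorem)** Let $b\ge a\ge1$ be coprime. If $f$ is an $\mathbb N[q,t]$-linear combination of the hook seeds of degree $d$, then
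$$\overline{f^{(b,a)}}\preceq\overline{f^{(a,b)}} .$$
In particular, $\overline{e_{m,n}}\preceq\overline{e_{n,m}}$ whenever $m\ge n$.

Both proofs use Springer theory. All varieties are complex, and cohomology has rational coefficients. Let $E$ be a vector bundle of rank $n$ on a variety $B$, with a nilpotent endomorphism $\xi$. For a composition $\alpha$ of $n$, let $\mathrm{Fl}_\alpha(E,\xi)$ parametrize flags
$$0=F_0\subset F_1\subset\cdots$$
in the fibers of $E$ with $\dim F_i/F_{i-1}=\alpha_i$ and $\xi F_i\subseteq F_i$. We omit $\alpha$ for complete flags, and we write $S_\alpha$ for the Young subgroup.

**Theorem 2.3** ([16], [6]) There is a graded action of $S_n$ on $H^*(\mathrm{Fl}(E,\xi))$ with the following properties.

(a) It is compatible with pullback along every morphism $B'\to B$.

(b) Pullback identifies $H^*(\mathrm{Fl}_\alpha(E,\xi))$ with the $S_\alpha$-invariants.

(c) Let $\mathcal L\subset E$ be a line subbundle killed by $\xi$. Then restriction to $\{F_1=\mathcal L\}=\mathrm{Fl}(E/\mathcal L,\xi)$ commutes with the subgroup $S_{n-1}$ permuting $2,\dots,n$.

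We recall how the standard construction gives this form of the statement. The cohomology is that of the Grothendieck–Springer sheaf pulled back along $B\to[\mathfrak{gl}_n/GL_n]$, which gives (a). Now factor the Grothendieck–Springer map through flags of type $\alpha$. The direct image along the first factor is pulled back from the Levi subgroup. It carries the action of $S_\alpha$, and its invariants are the constant sheaf. This gives (b). Taking $\alpha=(1,n-1)$ and restricting that direct image to the section $\mathcal L$ gives (c).

Two elementary propositions will turn geometry into inequalities. For a partition $\lambda$, let $\lambda^+$ be obtained by adding one to its first part.

**Proposition 2.4** Let $W^+$ be an $S_{n+1}$-module and $W$ an $S_n$-module. Let $\rho:W^+\to W$ be an $S_n$-equivariant linear map taking $(W^+)^{S_{\lambda^+}}$ onto $W^{S_\lambda}$. Then the multiplicity of $\lambda^+$ in $W^+$ is at least the multiplicity of $\lambda$ in $W$.

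**Proof of Proposition 2.4**

Denote isotypic components by subscripts. Following $\rho$ by projection gives a surjection
$$\bigoplus_\nu (W^+_\nu)^{S_{\lambda^+}}\longrightarrow (W_\lambda)^{S_\lambda}.$$
By Young's rule, a summand is nonzero only if $\nu$ dominates $\lambda^+$. By the branching rule, it has nonzero image only if $\nu$ is $\lambda$ with one cell added. Only $\nu=\lambda^+$ meets both conditions. By Young's rule again, the dimensions of this summand and of the target are the two multiplicities. Q.E.D.

A *paving* of a variety is a filtration by closed subvarieties whose successive differences, called cells, are affine spaces.

**Proposition 2.5** A paved projective variety $Y$ has no odd cohomology, and $\dim H^{2i}(Y)$ is its number of cells of dimension $i$. If a closed subvariety $Z$ is a union of cells, then $H^*(Y)\to H^*(Z)$ is onto.

**Proof of Proposition 2.5**

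Apply the long exact sequence of compactly supported cohomology one cell at a time. This proves the first statement, and shows that $H^*(Z)$ and $H_c^*(Y\setminus Z)$ also lie in even degrees. Hence every connecting map $H^i(Z)\to H_c^{i+1}(Y\setminus Z)$ vanishes. Q.E.D.

## 3. Diagrams and delta-sets

A delta-set in [19] consists of the positive numbers $g-ia-jb$ with $i,j\ge0$. We place each number in cell $(i,j)$. For $a=3$, $b=5$ and $g=7,9,10$, we get these diagrams.

```
2            4 1           5 2
7 4 1        9 6 3        10 7 4 1
```

Each is the set of cells under a line, and raising $g$ moves the line parallel to itself. We will allow lines of any negative slope. For real $p>0$ and $\sigma$, the **delta-set** $\Delta(p,\sigma)$ is
$$\Delta(p,\sigma)=\{(i,j)\in\mathbb Z_{\ge0}^2:\ p(i+1)+(j+1)\le\sigma\}.$$
We call $(i+1,j+1)$ the *corner* of the cell $(i,j)$. Partitions are regarded as sets of cells, with row lengths $\mu_0\ge\mu_1\ge\cdots$ and transpose $\mu^T$.

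For $n\ge1$, the pair $(\Delta,n)$ is **admissible** if $\Delta=\Delta(p,\sigma)$ with $\sigma<n+1$. We call $n$ its *height*. By first increasing $\sigma$ slightly and then perturbing $p$, we can make $p$ irrational and keep all corners off the line. We call such a choice of $(p,\sigma)$ a *presentation*.

Fix a presentation. For a partition $\mu\subseteq\Delta$, define the levels
$$w_j=p\mu_j+j,\qquad 0\le j<n .$$
These are distinct. Let $\operatorname{dinv}(\mu)$ count the cells of $\mu$ satisfying
$$\mathrm{leg}<p(\mathrm{arm}+1)\qquad\text{and}\qquad p\cdot\mathrm{arm}<\mathrm{leg}+1 .$$
A *coloring* of $\mu$ is a list of positive integers $\kappa_0,\dots,\kappa_{n-1}$ such that $\kappa_{j+1}\le\kappa_j$ whenever $\mu_{j+1}=\mu_j$. Put
$$\operatorname{inv}(\kappa)=\#\{(j,l):0<w_l-w_j<1,\ \kappa_l>\kappa_j\},$$
$$G_\mu=\sum_\kappa t^{\operatorname{dinv}(\mu)-\operatorname{inv}(\kappa)}z_{\kappa_0}\cdots z_{\kappa_{n-1}} .$$
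This is an LLT polynomial, and so it is symmetric. Finally, define
$$\mathcal E(\Delta,n)=\sum_{\mu\subseteq\Delta}q^{|\Delta|-|\mu|}\,\omega G_\mu .$$
Corollary 4.3 will show that this does not depend on the presentation.

For example, take $\Delta=\{(0,0)\}$ and $n=2$. The two partitions contribute $qs_{11}$ and $ts_{11}+s_2$, and their sum is $e_{2,2}$.

**Theorem 3.1** Let $(\Delta,n)$ be admissible.

(i) In any presentation, $\Delta$ has at most $n$ rows, and $w_j<n$ for all $\mu\subseteq\Delta$ and $0\le j<n$.

(ii) Suppose $(\Delta',n)$ is admissible and $\Delta\subseteq\Delta'$. Then there is a chain $\Delta=\Delta^0\subset\cdots\subset\Delta^K=\Delta'$ in which any two consecutive members have presentations of height $n$ with the same $p$.

**Proof of Theorem 3.1**

(i) The first assertion follows from $p+n+1>\sigma$. If $\mu_j=0$, then $w_j=j<n$. Otherwise $(\mu_j-1,j)\in\Delta$, so $w_j+1\le\sigma<n+1$.

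(ii) Interpolate linearly between presentations of $\Delta$ and $\Delta'$, obtaining $(p_\theta,\sigma_\theta)$ for $0\le\theta\le1$. Note that $\sigma_\theta<n+1$ throughout. At a corner $(u,v)$, the quantity $p_\theta u+v-\sigma_\theta$ is an affine function of $\theta$. It goes from positive to negative on the cells of $\Delta'\setminus\Delta$, and has constant sign on all other cells.

So the delta-set grows at finitely many times. At such a time $\theta$, the sets before and after are $\Delta(p_\theta,\sigma_\theta-\epsilon)$ and $\Delta(p_\theta,\sigma_\theta+\epsilon)$ for small $\epsilon>0$. Neither line contains a corner, so we may replace $p_\theta$ in both by the same nearby irrational number. Q.E.D.

Now let $(m,n)=(ad,bd)$ with $a,b$ coprime, and let $\Delta_{m,n}=\Delta(n/m,n)$. The corners on the diagonal are $P_i=(ia,n-ib)$ for $0<i<d$. For $0\le r<d$, we define two subsets.

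- $\Delta^L_r$ is $\Delta_{m,n}$ without the cells at $P_1,\dots,P_r$.
- $\Delta^R_r$ is $\Delta_{m,n}$ without the cells at $P_{d-r},\dots,P_{d-1}$.

Both are admissible at height $n$. For $\Delta_r^L$, turn the diagonal to $p=n/m-\epsilon$ about its point with first coordinate $(r+\frac12)a$. For $\Delta_r^R$, turn it to $p=n/m+\epsilon$ about its point with first coordinate $(d-r-\frac12)a$. Here $\epsilon$ is small, positive and irrational.

**Proposition 3.2** With these presentations,
$$\eta_{d,r}^{(a,b)}=\mathcal E(\Delta^L_r,n)=\mathcal E(\Delta_r^R,n).$$

**Proof of Proposition 3.2**

The first equality comes from the compositional shuffle theorem, conjectured in [3] and proved in [17]. Let $C_\beta$ be the seed of [13] indexed by a composition $\beta$ of $d$, written with parameter $t$. In the LLT notation of [5], and with $p=n/m-\epsilon$, the theorem says that
$$C_\beta^{(a,b)}=\sum_\mu q^{N_{m,n}-|\mu|}\,\omega G_\mu .$$
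The sum is over those $\mu\subseteq\Delta_{m,n}$ that contain the cell at $P_i$ exactly when $i$ is a partial sum of $\beta$. By [13, Proposition 5.3],
$$\sum_{\beta_1>r}C_\beta=(-t)^{-r}s_{(r+1,1^{d-r-1})}=q^r\eta_{d,r}.$$
The condition $\beta_1>r$ means that $\mu\subseteq\Delta_r^L$, and $|\Delta_r^L|=N_{m,n}-r$. The first equality follows.

For the second we use the Neguț operators $D_{\mathbf b}$, indexed by lists of integers ([18], [5, Section 3]). We need three facts.

1. Let $p$ be irrational and $n=\lfloor\sigma\rfloor$. Let $\mathbf b$ list the numbers of south steps, on the vertical lines $0,\dots,\lfloor\sigma/p\rfloor$, of the highest lattice path from $(0,n)$ under the line. Then $D_{\mathbf b}\cdot1=\mathcal E(\Delta(p,\sigma),n)$. This is the main theorem of [5], after exchanging $q$ and $t$, in which the left side is symmetric.
2. For the highest path under the diagonal of the $(ad,bd)$ rectangle, using the vertical lines $0,\dots,ad-1$, we have $D_{\mathbf b}=e_d[-MX^{a,b}]$.
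3. We have $D_{\mathbf b}D_{\mathbf c}=D_{\mathbf{bc}}-qtD_{\mathbf b'\mathbf c'}$. Here $\mathbf b'$ has its last entry raised by one and $\mathbf c'$ has its first entry lowered by one. This is immediate from the defining shuffle algebra element $x^{\mathbf b}/\prod_i(1-qtx_i/x_{i+1})$.

Let $D(d,r)$ be the operator attached to $\Delta_r^R$ by the first fact. For $r\ge1$, cut the boundary path of $\Delta^R_{r-1}$ at $P_{d-r}$. The third fact gives
$$D(d-r,0)\,D(r,r-1)=D(d,r-1)-qt\,D(d,r).$$
The Pieri rule for $e_{d-r}h_r$ gives the same relation among the seeds:
$$\eta_{d-r,0}\,\eta_{r,r-1}=\eta_{d,r-1}-qt\,\eta_{d,r}.$$
Starting from the second fact, induction on $r$ yields $D(d,r)=\eta_{d,r}[-MX^{a,b}]$. Applying this operator to $1$ finishes the proof. Q.E.D.

Every function in the inclusion theorem therefore comes from a delta-set. This suggests the following statement, which we prove in section 5.

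**Theorem 3.3 (First generalization)** Let $(\Delta,n)$ and $(\Delta',n')$ be admissible, with $\Delta\subseteq\Delta'$ and $n\le n'$. Then
$$q^{|\Delta'|-|\Delta|}\,\overline{\mathcal E(\Delta,n)}\preceq\overline{\mathcal E(\Delta',n')}.$$
If $n=n'$, the bars may be omitted.

## 4. Proving the case of equal heights

Fix an admissible pair $(\Delta,n)$ and a presentation. Let $R=\mathbb C[[x,y]]$, identify the cell $(i,j)$ with $x^iy^j$, and give it the *weight* $pi+j$. Let $I_\Delta$ be the ideal generated by the monomials outside $\Delta$. Since $\Delta$ is a delta-set, these are exactly the monomials of weight greater than $\sigma-p-1$.

The ideals $J\supseteq I_\Delta$ of codimension $k$ form a projective variety $\mathcal H_k(\Delta)$. Put
$$O=\mathbb C[[x]],\qquad V=R/y^nR,\qquad\Lambda=J/y^nR .$$
The module $\Lambda$ is free of rank $n$ over $O$. Thus
$$E_n(J)=\Lambda/x\Lambda=J/(xJ+y^nR)$$
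defines a vector bundle of rank $n$ on $\mathcal H_k(\Delta)$, and $y$ acts on it nilpotently. Let
$$Y_k^\alpha(\Delta,n)=\mathrm{Fl}_\alpha(E_n,y),$$
again omitting $\alpha$ for complete flags. Its points are chains of $y$-stable $O$-modules
$$x\Lambda=\Lambda_0\subset\Lambda_1\subset\cdots\subset\Lambda .$$
This variety does not depend on the presentation, but each presentation will give it a paving. We begin with a count.

**Lemma 4.1** For $\mu\subseteq\Delta$, consider the pairs of an index $0\le j<n$ and a cell $(i,l)\in\mu$ such that $0<pi+l-w_j\le1$. There are $|\mu|-\operatorname{dinv}(\mu)$ such pairs.

**Proof of Lemma 4.1**

Put $c=i-\mu_j$, so that the condition reads $0<pc+l-j\le1$. If $c=0$, then $(i,l)=(\mu_j,j+1)$, which is not in $\mu$.

Suppose $c<0$. Then $(i,j)$ is a cell of $\mu$ with arm $-c-1$, and the condition forces
$$l=j+1+\lfloor p(\mathrm{arm}+1)\rfloor .$$
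We have $(i,l)\in\mu$ exactly when $p(\mathrm{arm}+1)<\mathrm{leg}$. So these pairs correspond to the cells satisfying that inequality.

Suppose $c>0$. The condition forces $j=l+\lfloor pc\rfloor$, and membership of $(i,l)$ in $\mu$ means that $\mu_j\le\mu_l-1-c$. In particular, row $l$ has a cell with arm $c$. Conversely, such a cell determines $j$, and $j<w_l<n$ by Theorem 3.1(i). The inequality $\mu_j\le\mu_l-1-c$ says that $j-l$ exceeds the leg of this cell. So these pairs correspond to the cells with $p\cdot\mathrm{arm}>\mathrm{leg}+1$.

The two kinds of cells are disjoint, and together they are the cells not counted by dinv. Q.E.D.

The *initial term* of a nonzero element of $V$ is its term of least weight. Taking initial terms sends each chain in $Y_k^\alpha(\Delta,n)$ to a $y$-stable chain of monomial modules of the same codimensions.

Such a monomial chain is described by a partition $\mu\subseteq\Delta$ of size $k$ and a coloring $\kappa$ that uses the color $i$ exactly $\alpha_i$ times. With $g_j=x^{\mu_j}y^j$, the chain is
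$$\Lambda^\circ=\sum_jOg_j,\qquad\Lambda_i^\circ=x\Lambda^\circ+\sum_{\kappa_j\le i}Og_j .$$
Let $C(\mu,\kappa)$ be the set of points with this initial chain.

**Lemma 4.2 (Paving)** The sets $C(\mu,\kappa)$ are the cells of a paving of $Y_k^\alpha(\Delta,n)$, and
$$\dim C(\mu,\kappa)=|\mu|-\operatorname{dinv}(\mu)+\operatorname{inv}(\kappa).$$

**Proof of Lemma 4.2**

Our variety lies in a partial flag variety of the finite-dimensional space $V/xI_\Delta V$. The sets $C(\mu,\kappa)$ are its intersections with the Schubert cells for the weight filtration. They can therefore be ordered so that all initial unions are closed. We show in three steps that they are affine spaces.

*Step 1) Coordinates.* Let $H=\operatorname{Hom}_O(\Lambda^\circ,V)$. For a monomial $\mathsf m\in V$, let $[j\to\mathsf m]$ send $g_j$ to $\mathsf m$ and the other generators to zero. Give this map the weight $\operatorname{wt}(\mathsf m)-w_j$. Put
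$$P=\{\phi\in H:\phi(g_j)\in\Lambda^\circ_{\kappa_j}\text{ for all }j\}.$$
Let $Q$ be the finite-dimensional complement of $P$ spanned by the $[j\to\mathsf m]$ with $\mathsf m\notin\Lambda^\circ_{\kappa_j}$. Subscripts on $Q$ will indicate weights.

Consider any chain of $O$-modules $x\Lambda=\Lambda_0\subset\cdots\subset\Lambda$ with initial chain $\Lambda_\bullet^\circ$, not necessarily stable under $y$. Each $\Lambda_{\kappa_j}$ has a unique element $\tilde g_j$ with initial term $g_j$ and all other monomials outside $\Lambda^\circ_{\kappa_j}$. These elements determine the chain. Thus
$$\Lambda_\bullet=(1+\phi)\Lambda_\bullet^\circ$$
for a unique $\phi\in Q_{>0}$, whose coordinates are regular functions on the Schubert cell. Conversely, every $\phi\in Q_{>0}$ gives a chain with this initial chain, because the $g_j$ involve distinct powers of $y$.

Each of these modules $\Lambda$ contains $I_\Delta V$. Indeed, every monomial of weight greater than $\sigma-p-1$ is an initial term of $\Lambda$, so we can subtract successive initial terms from any element of $I_\Delta V$. This is where we use that $\Delta$ is a delta-set. It follows that $C(\mu,\kappa)$ is the locus in $Q_{>0}$ on which $y\tilde g_j\in\Lambda_{\kappa_j}$ for every $j$.

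*Step 2) Equations.* Reduce $y\tilde g_j$ modulo $\Lambda_{\kappa_j}$ to a combination of monomials outside $\Lambda^\circ_{\kappa_j}$. Since $(1+\phi)(yg_j)\in\Lambda_{\kappa_j}$, we may equally well reduce
$$[y,\phi](g_j)=y\phi(g_j)-\phi(yg_j).$$
Reduction never lowers weights. So the remainders define a polynomial map $Q_{>0}\to Q_{>1}$ with zero set $C(\mu,\kappa)$. Its linear part is $\phi\mapsto[y,\phi]\bmod P$.

Rescaling $x$ and $y$ shows that the component with values in $Q_{\gamma+1}$ is homogeneous of weight $\gamma$. It is therefore the linear map $Q_\gamma\to Q_{\gamma+1}$ plus a polynomial in coordinates of smaller weight. If all these linear maps are onto, we can solve the equations in increasing order of $\gamma$. The zero set is then an affine space of dimension $\dim Q_{>0}-\dim Q_{>1}$.

This difference counts the basis elements of $Q$ whose weights lie in $(0,1]$. Those with $\mathsf m\in\mu$ are counted by Lemma 4.1. The others are the $[j\to g_l]$ with $\kappa_l>\kappa_j$. Among the latter, weight $1$ cannot occur, since it forces $l=j+1$ and $\mu_l=\mu_j$. Hence there are $\operatorname{inv}(\kappa)$ of them, which gives the stated dimension.

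*Step 3) Surjectivity.* Write $\gamma=pc+\delta>0$ with $c,\delta\in\mathbb Z$. As $p$ is irrational, the elements of $H$ of weights $\gamma$ and $\gamma+1$ are spanned respectively by
$$A_j=[j\to x^{\mu_j+c}y^{j+\delta}],\qquad B_j=[j\to x^{\mu_j+c}y^{j+\delta+1}],$$
for those $j$ for which the monomial exists in $V$. Since $yg_{j-1}=x^{\mu_{j-1}-\mu_j}g_j$, we have
$$[y,A_j]=B_j-B_{j-1},$$
where $B_{-1}=0$, and $B_j=0$ if $j+\delta+1=n$. Also $[y,P]\subseteq P$. So it is enough to express each $B_j$, modulo $P$, as a combination of these commutators.

First case: $\delta\ge0$. If $B_j$ exists, then so do $A_0,\dots,A_j$, and
$$B_j=[y,A_0+\cdots+A_j].$$

Second case: $\delta<0$. Now $c>0$. The element $B_j$ exists for $-\delta-1\le j<n$, and $A_j$ exists for $-\delta\le j<n$. If there are any $B_j$, then $n+\delta\ge0$, and all of them are congruent to $B_{n-1}$ modulo the commutators. Theorem 3.1(i) gives $w_{n+\delta}<n$, so
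$$p\mu_{n+\delta}<-\delta<pc .$$
Thus $B_{n-1}(g_{n-1})=x^{\mu_{n-1}+c}y^{n+\delta}$ lies in $x\Lambda^\circ$, and $B_{n-1}\in P$. Q.E.D.

Write $\operatorname{ch}$ for the Frobenius characteristic of a representation.

**Corollary 4.3** We have
$$\omega\mathcal E(\Delta,n)=\sum_{k,i}q^{|\Delta|-k}\,t^{k-i}\operatorname{ch}H^{2i}(Y_k(\Delta,n)).$$
In particular, $\mathcal E(\Delta,n)$ is Schur positive and independent of the presentation.

**Proof of Corollary 4.3**

The coefficient of $z^\alpha$ in $\operatorname{ch}W$ is $\dim W^{S_\alpha}$. By Theorem 2.3(b), Proposition 2.5 and Lemma 4.2, the coefficient of $z^\alpha$ on the right is
$$\sum q^{|\Delta|-|\mu|}\,t^{\operatorname{dinv}(\mu)-\operatorname{inv}(\kappa)},$$
summed over all $\mu\subseteq\Delta$ and all colorings of content $\alpha$. By definition, this is also the coefficient on the left. Q.E.D.

**Lemma 4.4** Let $(\Delta,n)$ and $(\Delta',n)$ be admissible, with $\Delta\subseteq\Delta'$. Then the restriction
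$$H^*(Y_k(\Delta',n))\to H^*(Y_k(\Delta,n))$$
is an $S_n$-equivariant surjection. Consequently,
$$q^{|\Delta'|-|\Delta|}\,\mathcal E(\Delta,n)\preceq\mathcal E(\Delta',n).$$

**Proof of Lemma 4.4**

Equivariance is Theorem 2.3(a). Surjections compose, so by Theorem 3.1(ii) we may assume that the two delta-sets have presentations with the same $p$. Then the closed subvariety $Y_k(\Delta,n)$ is the union of those cells of $Y_k(\Delta',n)$ with $\mu\subseteq\Delta$. Apply Proposition 2.5 and Corollary 4.3. Q.E.D.

Passing to homology turns these surjections into inclusions of bigraded representations, which is the kind of explanation requested in [2].

The variety $\mathcal H_k(\Delta)$ treats $x$ and $y$ alike. Only the bundle $E_n$ distinguishes them, and this leads to our second generalization.

**Theorem 4.5 (Second generalization)** Let $\Delta=\Delta(p,\sigma)$ with $0<p\le1$. Let $1\le n\le m$ be integers with $\sigma<n+1$ and $\sigma/p<m+1$. Then
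$$\overline{\mathcal E(\Delta,n)}\preceq\overline{\mathcal E(\Delta^T,m)}.$$

Note that $\Delta^T=\Delta(1/p,\sigma/p)$, so both pairs are admissible.

## 5. Proving the general case

We need two more lemmas. The first raises the height, and the second exchanges $x$ and $y$.

**Lemma 5.1** If $(\Delta,n)$ is admissible, then $\overline{\mathcal E(\Delta,n)}\preceq\overline{\mathcal E(\Delta,n+1)}$.

**Proof of Lemma 5.1**

Use a presentation with $\sigma<n+1$ at both heights. The class of $y^n$ spans a line subbundle $\mathcal L\subset E_{n+1}$. It is killed by $y$, and $E_{n+1}/\mathcal L=E_n$. By Theorem 2.3(c), we get an $S_n$-equivariant restriction
$$\rho:H^*(Y_k(\Delta,n+1))\to H^*(Y_k(\Delta,n)).$$
Let $\lambda$ be a partition of $n$. By Theorem 2.3(b), the map that $\rho$ induces from $S_{\lambda^+}$-invariants to $S_\lambda$-invariants is restriction along
$$Y_k^\lambda(\Delta,n)=\{y^n\in\Lambda_1\}\ \subseteq\ Y_k^{\lambda^+}(\Delta,n+1).$$

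We claim that this closed subvariety is a union of cells. Let $x^iy^j$ be a monomial of $R/y^{n+1}R$ of weight greater than $n$. Then $i\ge1$, and
$$pi+j+1>n+1>\sigma ,$$
so $(i-1,j)\notin\Delta$. Hence $x^iy^j\in x\Lambda\subseteq\Lambda_1$ at every point of the variety. It follows that $y^n\in\Lambda_1$ exactly when $y^n$ is an initial term of $\Lambda_1$. This is the condition $\kappa_n=1$, which proves the claim.

By Proposition 2.5, the map on invariants is onto in each degree. By Proposition 2.4, the multiplicity of $\lambda^+$ in $H^{2i}(Y_k(\Delta,n+1))$ is at least that of $\lambda$ in $H^{2i}(Y_k(\Delta,n))$.

Finally, $\omega s_\lambda$ and $\omega s_{\lambda^+}$ agree after their first columns are deleted. Distinct partitions of $n$ remain distinct under this deletion, and all other coefficients of $\mathcal E(\Delta,n+1)$ are nonnegative. Corollary 4.3 now gives the inequality. Q.E.D.

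**Proof of the first generalization**

The pair $(\Delta,n)$ stays admissible when its height is raised. Apply Lemma 5.1 until the height is $n'$, and then apply Lemma 4.4. If $n=n'$, Lemma 4.4 alone gives the statement without bars. Q.E.D.

**Lemma 5.2** Let $\Delta=\Delta(p,\sigma)$ with $0<p\le1$, and let $m\ge1$ satisfy $\sigma/p<m+1$. Then there is a graded $S_m$-equivariant surjection
$$H^*(Y_k(\Delta^T,m))\to H^*(Y_k(\Delta,m)).$$
Consequently, $\mathcal E(\Delta,m)\preceq\mathcal E(\Delta^T,m)$.

**Proof of Lemma 5.2**

Both pairs are admissible, because $\sigma\le\sigma/p$. Every $(i,j)\in\Delta$ satisfies
$$i+j+2\le(i+1)+(j+1)/p<m+1 .$$
So $\Delta$ lies in the staircase $\Sigma=\Delta(1,m)$. The ideal $I_\Sigma$ is $\mathfrak n^{m-1}$, where $\mathfrak n=(x,y)$, and it is preserved by all linear changes of variables.

Let $\Gamma$ be either $\Delta$ or $\Sigma$. For $(J,\epsilon)\in\mathcal H_k(\Gamma)\times\mathbb A^1$, put
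$$E(J,\epsilon)=J\big/\big((y-\epsilon x)J+\mathfrak n^m\big).$$
Since $J\supseteq\mathfrak n^{m-1}$, we have
$$xJ+\mathfrak n^m=xJ+y^mR .$$
A linear change of variables therefore shows that $E(J,\epsilon)$ always has dimension $m$. So $E$ is a vector bundle, on which $x$ acts nilpotently. Let $\mathcal Y(\Gamma)=\mathrm{Fl}(E,x)$. It is proper over $\mathbb A^1$, and we denote its fibers by $\mathcal Y(\Gamma)_\epsilon$. We make three observations.

First, exchanging $x$ and $y$ identifies $\mathcal Y(\Delta)_0$ with $Y_k(\Delta^T,m)$, compatibly with the bundles and their endomorphisms. Moreover,
$$H^*(\mathcal Y(\Delta))\cong H^*(\mathcal Y(\Delta)_0)\tag{1}$$
by restriction. To see this, note that $x\mapsto cx$ preserves $I_\Delta$ and defines an action of $\mathbb C^*$ on $\mathcal Y(\Delta)$ covering $\epsilon\mapsto c\epsilon$. Hence $\mathcal Y(\Delta)$ deformation retracts onto the preimage of any closed disc around $0$. By properness, the cohomology of the central fiber is the limit of the cohomology of these preimages.

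Second, the substitution $x\mapsto x-y$, $y\mapsto y$ preserves $I_\Sigma$. It also preserves $I_\Delta$, because $p\le1$ and $I_\Delta$ is defined by a lower bound on weight. It carries $E_m$ with the endomorphism $y$ to $E(\,\cdot\,,1)$ with the endomorphism $y$, which there equals $x$. It therefore identifies the inclusion $Y_k(\Delta,m)\subseteq Y_k(\Sigma,m)$ with $\mathcal Y(\Delta)_1\subseteq\mathcal Y(\Sigma)_1$. By Lemma 4.4,
$$H^*(\mathcal Y(\Sigma)_1)\to H^*(\mathcal Y(\Delta)_1)\quad\text{is onto.}\tag{2}$$

Third, the substitutions $y\mapsto y-\epsilon x$ preserve $I_\Sigma$, and they identify $\mathcal Y(\Sigma)$ with $\mathcal Y(\Sigma)_0\times\mathbb A^1$. Thus
$$H^*(\mathcal Y(\Sigma))\cong H^*(\mathcal Y(\Sigma)_1).\tag{3}$$

By (2) and (3), restriction from $\mathcal Y(\Sigma)$ to $\mathcal Y(\Delta)_1$ is onto. It factors through $H^*(\mathcal Y(\Delta))$, so
$$H^*(\mathcal Y(\Delta))\to H^*(\mathcal Y(\Delta)_1)$$
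is onto as well. This map and (1) are equivariant by Theorem 2.3(a), and together they give the required surjection. The inequality follows from Corollary 4.3, since $|\Delta|=|\Delta^T|$. Q.E.D.

**Proof of the second generalization**

Lemmas 5.1 and 5.2 give
$$\overline{\mathcal E(\Delta,n)}\preceq\overline{\mathcal E(\Delta,m)}\preceq\overline{\mathcal E(\Delta^T,m)}.$$
Q.E.D.

It remains to return to rectangles.

**Proof of the inclusion theorem**

We use Proposition 3.2 throughout. The set $\Delta^L_{r+1}$ is $\Delta_r^L$ with one cell removed, so the first generalization gives (i). Iterating (i) gives the right-hand inequalities in (ii) and (iii).

The set $\Delta^L_{d-1}$ consists of the $N_{m,n}-d+1$ cells whose corners $(u,v)$ satisfy $u/m+v/n<1$. Corners have positive coordinates, so this set contains both $\Delta_{m-1,n}$ and $\Delta_{m,n-1}$. Apply the first generalization to the pairs $(\Delta_{m-1,n},n)$ and $(\Delta_{m,n-1},n-1)$, comparing each with $(\Delta_{d-1}^L,n)$. Multiplying by $q^{d-1}$ gives the left-hand inequalities. Q.E.D.

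**Proof of the transposition theorem**

By linearity we may take $f=\eta_{d,r}$, and we may assume $a<b$. Let $\Delta$ be the set $\Delta_r^L$ for the rectangle of width $bd$ and height $ad$. It has presentations with $p$, $\sigma$ and $\sigma/p$ arbitrarily close to $a/b$, $ad$ and $bd$. Its transpose is the set $\Delta_r^R$ for the rectangle of width $ad$ and height $bd$. By Proposition 3.2 and the second generalization,
$$\overline{f^{(b,a)}}=\overline{\mathcal E(\Delta,ad)}\preceq\overline{\mathcal E(\Delta^T,bd)}=\overline{f^{(a,b)}}.$$
Q.E.D.

## 6. Further Investigations

Bergeron's Question 5 asks for the transposition inequality for every seed $f$ such that all the $f^{(a,b)}$ are Schur positive. Theorem 2.2 settles this completely in degree one. In every degree, it covers $e_d$, the normalized $h_d$, and
$$(-1)^{d-1}p_d=\sum_r(qt)^r\eta_{d,r}.$$
We have not proved the inequality for general Schur, monomial or compositional seeds.

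One obstacle is that the inequality does not hold one path at a time. In the rectangle of width $5$ and height $4$, let $\mu$ be a column of two cells. At $t=1$ we have $\omega G_\mu=e_2^2$, whose bar contains $s_{11}$. The transposed path gives $e_4e_1$, whose bar is only $1+s_1$.

Lemma 5.2 avoids this obstacle by working with a closed union of cells. A general compositional seed corresponds to a locally closed union, so it will require a further argument.

## Glossary of symbols

$\preceq$ – The difference is Schur positive. See section 2.

$\overline F$ – Deletion of first columns. See section 2.

$\eta_{d,r}$ – A normalized hook Schur function. See section 2.

$\Delta(p,\sigma)$ – The cells under a line. See section 3.

$\mathcal E(\Delta,n)$ – The parking function polynomial of $\Delta$ at height $n$. See section 3.

$Y_k^\alpha(\Delta,n)$ – The variety of ideals containing $I_\Delta$, together with a stable flag. See section 4.

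## References

[1] D. Armstrong, *Lattice points and rational q-Catalan numbers*, arXiv:2403.06318.

[2] F. Bergeron, *Open questions for operators related to rectangular Catalan combinatorics*, arXiv:1603.04476.

[3] F. Bergeron, A. Garsia, E. Leven and G. Xin, *Compositional (km,kn)-shuffle conjectures*, Int. Math. Res. Not. (2016).

[4] F. Bergeron and M. Mazin, *Combinatorics of triangular partitions*, arXiv:2203.15942.

[5] J. Blasiak, M. Haiman, J. Morse, A. Pun and G. H. Seelinger, *A shuffle theorem for paths under any line*, Forum Math. Pi 11 (2023).

[6] W. Borho and R. MacPherson, *Partial resolutions of nilpotent varieties*, Astérisque 101–102 (1983).

[7] E. Carlsson, E. Gorsky and A. Mellit, *The $\mathbb A_{q,t}$ algebra and parabolic flag Hilbert schemes*, Math. Ann. 376 (2020).

[8] E. Carlsson and A. Mellit, *A proof of the shuffle conjecture*, J. Amer. Math. Soc. 31 (2018).

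[9] T. Church, *Homological stability for configuration spaces of manifolds*, Invent. Math. 188 (2012).

[10] G. Ellingsrud and S. A. Strømme, *On the homology of the Hilbert scheme of points in the plane*, Invent. Math. 87 (1987).

[11] M. Goresky, R. Kottwitz and R. MacPherson, *Purity of equivalued affine Springer fibers*, Represent. Theory 10 (2006).

[12] E. Gorsky and M. Mazin, *Compactified Jacobians and q,t-Catalan numbers, I*, J. Combin. Theory Ser. A 120 (2013).

[13] J. Haglund, J. Morse and M. Zabrocki, *A compositional shuffle conjecture specifying touch points of the Dyck path*, Canad. J. Math. 64 (2012).

[14] T. Hikita, *Affine Springer fibers of type A and combinatorics of diagonal coinvariants*, Adv. Math. 263 (2014).

[15] N. Loehr and G. Warrington, *A continuous family of partition statistics equidistributed with length*, J. Combin. Theory Ser. A 116 (2009).

[16] G. Lusztig, *Green polynomials and singularities of unipotent classes*, Adv. Math. 42 (1981).

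[17] A. Mellit, *Toric braids and (m,n)-parking functions*, Duke Math. J. 170 (2021).

[18] A. Neguț, *The shuffle algebra revisited*, Int. Math. Res. Not. (2014).

[19] J. Vandehey, *A general theory of (s,t)-core partitions*, thesis, University of Oregon (2008), arXiv:0809.2134.

[20] *Coefficientwise inequalities for Schur specializations and rational q-Catalan numbers*, arXiv:2612.45792.
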